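\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bf,center]{titlesec}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{asp}{Assumption}[section]
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\R}{\mathbb{R}}

\title{On Linear Landau Damping for Relativistic Plasmas\\ via an Energy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Young's damping theorem for the linearized relativistic Vlasov-Poisson system on the torus and on $\R^3$: for data of Gevrey order $s$ in velocity, every mode above an explicit critical wavenumber is $O(\exp(-\epsilon t^{1/s}))$. We apply $1+\lambda\partial_t$ to the Volterra equation for the mode. For a suitable $\lambda>0$ the new equation is dissipative, and one weighted energy estimate on a finite time interval gives the pointwise decay. The proof uses no resolvent kernel, Paley-Wiener theorem or complex analysis. It covers both signs of the interaction, with the same thresholds and the same exponent, and it needs no symmetry of the perturbation.
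\end{abstract}

\tableofcontents

\section{Introduction}

A small perturbation $h_t(p,q)$ of a spatially uniform equilibrium $f_0(p)$ of the relativistic Vlasov-Poisson system (rVP) obeys, to first order,
\begin{equation}\label{lin}
\left\{\begin{array}{l}
\partial_t h_t+v(p)\cdot\nabla_q h_t+\sigma\nabla_q\varphi_t\cdot\nabla_p f_0=0,\\[2pt]
\triangle_q\varphi_t=4\pi\rho_t,\qquad \rho_t(q)=\int h_t(p,q)\,d^3p.
\end{array}\right.
\end{equation}
Here $v(p)=p/\sqrt{1+|p|^2}$, with $\sigma=+1$ in the \emph{plasma-physics case} and $\sigma=-1$ in the \emph{astrophysical case}. Landau \cite{L46} found that in the non-relativistic problem the Fourier modes of $\rho_t$ can decay exponentially, and Mouhot and Villani \cite{MV11} carried this over to the nonlinear equation on the torus.

The bound $|v|<1$ changes the picture. Young \cite{Y15} showed that a non-trivial mode of \eqref{lin} cannot decay exponentially in both directions of time. His main theorem \cite[Theorems 2.2 and 2.4]{Y15} gives the rate $\exp(-\epsilon t^{1/s})$ for data of Gevrey order $s$, provided that the wavenumber exceeds a critical value. Later relativistic work includes Young's conditional nonlinear result \cite{Y16} and the dispersive estimates on $\R^3$ of Han-Kwan, Nguyen and Rousset \cite{HNR24} and of Li, Nguyen and Xue \cite{LNX26}.

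Each mode solves a Volterra equation, and the earlier arguments known to us proceed by inverting it. One first checks the Penrose condition, that the dispersion function has no zero in a closed half-plane. One must then turn this into decay. Young does so with the Paley-Wiener theorem, the composition theorem for Gevrey functions, and an appendix that estimates all derivatives of three Laplace transforms. For analytic non-relativistic equilibria one can shift a contour instead \cite{GNR21}, but here the kernel does not decay exponentially. For Gevrey-3 equilibria, Ionescu, Pausader, Wang and Widmayer \cite[Section 6]{IPWW24} again bound all derivatives of the transformed resolvent. The shortest route we know from the existing literature is to check the Penrose condition and quote Gelfand's weighted form of the Paley-Wiener theorem \cite[Chapter 4]{GLS90}. This leaves the inversion to the theory of Banach algebras.

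The purpose of this paper is to remove both the half-plane and the inversion. After a change of time scale, we apply $1+\lambda\partial_t$ to the Volterra equation and obtain
\[
\lambda x'+x=K*x+F.
\]
Above Young's threshold, $\lambda>0$ can be chosen so that the cosine transform of $K$ stays below $1$. We take $\lambda$ large for a plasma and small for a gravitating gas. The term $x$ then dominates $K*x$ as a quadratic form on every interval $[0,T]$. Multiplying by $\bar x$ and a weight, and integrating, bounds $x(T)$ directly. Since the interval is finite, no advance knowledge of the growth of $x$ is needed. Beyond elementary integration theory, the proof of the damping theorem uses only Plancherel's theorem and Fourier inversion.

The multiplier $1+\lambda\partial_t$ comes from Popov's stability criterion in control theory \cite{P61}, and energy estimates for kernels of positive type are classical for Volterra equations \cite{H65,S75}. Weighting the density and applying Plancherel's theorem in time appears in \cite[Section 3]{MV11}, and commutator bounds for Gevrey weights are standard; see, for example, \cite{BMM16}. The reduction to a Volterra equation, the profile $m$ used below and the two thresholds are in \cite{Y15}; for the profile see also \cite{HNR24}. Our contribution is the observation that Popov's inequality holds for all supercritical modes, for both signs, and that it gives the Gevrey rate in one step. We know of no earlier use of it for this problem.

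Section \ref{results} states the results, and Section \ref{tools} proves two elementary lemmas. Sections \ref{torus} and \ref{space} treat the torus and the full space.

\section{Basic Setup and Statement of Results}\label{results}

\subsection{rVP on the Torus}

\subsubsection{Basic Setup}

Let $q$ range over the torus $\mathbb{T}^3_L$ of side $L$, where the mean of $\rho_t$ is subtracted in the Poisson equation. For $k\in\mathbb{Z}^3\setminus\{0\}$ put $\xi=k/L$, $\hat\xi=\xi/|\xi|$ and
\[
\widehat g(\xi)=L^{-3}\int_{\mathbb{T}^3_L}g(q)e^{-2\pi i\xi\cdot q}\,d^3q.
\]
Then \eqref{lin} becomes
\begin{equation}\label{mode}
\partial_t\widehat h_t+2\pi i\,\xi\cdot v(p)\,\widehat h_t
=\frac{2i\sigma}{|\xi|}\,(\hat\xi\cdot\nabla_pf_0)\,\widehat\rho_t(\xi),
\qquad \widehat\rho_t(\xi)=\int\widehat h_t(p,\xi)\,d^3p.
\end{equation}
Throughout, $f_0$ and $h_0$ are real Schwartz functions. For fixed $\xi$, \eqref{mode} is a linear differential equation in $L^1(\R^3_p)$ with a bounded generator. It therefore has a unique solution, which is smooth in $t\in\R$.

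\subsubsection{Assumptions and Results}

For completeness we include Young's obstruction to exponential decay. It plays no part in the proof of the main theorem.

\begin{tm}\label{noexp}
If $|\widehat\rho_t(\xi)|\le ce^{-\epsilon|t|}$ for some $c,\epsilon>0$ and all $t\in\R$, then $\widehat\rho_t(\xi)$ vanishes for all $t$.
\end{tm}

When $h_0(p,-q)=\pm h_0(p,q)$, it suffices to assume the bound for $t>0$, because \eqref{lin} is invariant under $(t,q)\mapsto(-t,-q)$.

Write $p(v)=v/\sqrt{1-|v|^2}$ for the inverse of $v(p)$.

\begin{asp}\label{asp}
The equilibrium $f_0=f_0(|p|)$ is radial and strictly decreasing in $|p|$. For the given $\xi$ there are $s>1$ and $C>0$ such that both $\phi=\hat\xi\cdot\nabla_pf_0$ and $\phi=\widehat h_0(\cdot,\xi)$ satisfy
\begin{equation}\label{gev}
\sup_{|v|<1}\left|(\hat\xi\cdot\nabla_v)^n\,\frac{\phi(p(v))}{(1-|v|^2)^{5/2}}\right|\le C^{n+1}(n!)^s,\qquad n=0,1,2,\dots
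\end{equation}
\end{asp}

This is the assumption of \cite{Y15} without its two symmetry conditions on $h_0$. With $v(r)=r/\sqrt{1+r^2}$, define the critical wavenumbers $\kappa_\pm>0$ by
\begin{align}
\kappa_+^2&=4\int_0^\infty r\,[2\artanh v(r)-v(r)]\,f_0(r)\,dr,\label{kplus}\\
\kappa_-^2&=4\int_0^\infty\left[\sqrt{1+r^2}+\frac{r^2}{\sqrt{1+r^2}}\right]f_0(r)\,dr.\label{kminus}
\end{align}
We write $\kappa_\sigma$ for the one that matches the sign of $\sigma$, and call $\xi$ \emph{supercritical} if $|\xi|>\kappa_\sigma$. The main theorem is the following.

\begin{tm}\label{main}
Let $\sigma=\pm1$ and $|\xi|\ge\kappa>\kappa_\sigma$, and let Assumption \ref{asp} hold for $\xi$. Then
\begin{equation}\label{decay}
|\widehat\rho_t(\xi)|\le c\,e^{-\epsilon(|\xi|t)^{1/s}}\qquad\text{for all }t\ge0,
\end{equation}
where $c,\epsilon>0$ depend only on $\sigma$, $f_0$, $\kappa$, $C$ and $s$.
\end{tm}

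The choice $\kappa=|k|/L$ gives \cite[Theorem 2.2]{Y15}.

\subsection{rVP on $\R^3$}

On the full space we set $\widehat g(\xi)=\int g(q)e^{-2\pi i\xi\cdot q}\,d^3q$ and take $\varphi_t$ to be the potential that vanishes at infinity. Equation \eqref{mode} then holds for every $\xi\in\R^3\setminus\{0\}$.

\begin{tm}\label{mainR3}
Theorems \ref{noexp} and \ref{main} hold on $\R^3$, with $\xi\in\R^3\setminus\{0\}$.
\end{tm}

The choice $\kappa=|\xi|$ gives \cite[Theorem 2.4]{Y15}. If Assumption \ref{asp} holds with the same $C$ and $s$ for all $|\xi|\ge\kappa$, then one pair $c,\epsilon$ serves for all these modes. The question of such uniformity is raised in \cite{Y15}.

\section{Gevrey Regularity and an Energy Inequality}\label{tools}

The first lemma is the familiar decay of the Fourier transform of a Gevrey function.

\begin{lem}\label{free}
Let $\phi$ be a Schwartz function satisfying \eqref{gev}, and let $g(t)=\int\phi(p)e^{-it\hat\xi\cdot v(p)}\,d^3p$. Then
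\[
|g(t)|+|g'(t)|\le Ae^{-\eta|t|^{1/s}},
\]
where $A,\eta>0$ depend only on $C$ and $s$.
\end{lem}

\begin{proof}
Changing variables gives
\begin{equation}\label{vel}
g(t)=\int_{|v|<1}\Phi(v)e^{-it\hat\xi\cdot v}\,d^3v,\qquad \Phi(v)=\frac{\phi(p(v))}{(1-|v|^2)^{5/2}}.
\end{equation}
Each derivative of $\Phi$ is a finite sum of derivatives of $\phi$ times factors of polynomial growth in $|p|$, so it tends to zero as $|v|\to1$. Thus $\Phi$ extends by zero to a smooth function on $\R^3$.

We may assume $C\ge1$. For $j=0,1$, Leibniz's rule bounds the $n$th derivative of $(\hat\xi\cdot v)^j\Phi$ along $\hat\xi$ by $2C^{n+1}(n!)^s$. Integrating by parts $n$ times, and using $8\pi/3<9$, we get
\[
|t|^n|g^{(j)}(t)|\le9C^{n+1}(n!)^s.
\]
Take $s$th roots, divide by $2^nC^{n/s}n!$ and sum over $n\ge0$. The result is
\[
\exp\left(\tfrac12(|t|/C)^{1/s}\right)|g^{(j)}(t)|^{1/s}\le2(9C)^{1/s}.\qedhere
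\]
\end{proof}

The second lemma is the energy estimate. We write $(K*x)(t)=\int_0^tK(t-\tau)x(\tau)\,d\tau$.

\begin{lem}\label{energy}
Let $\lambda,\delta,A,\eta>0$ and $s\ge1$. Let $K:[0,\infty)\to\R$ and $F:[0,\infty)\to\mathbb{C}$ be continuous and bounded in modulus by $Ae^{-\eta t^{1/s}}$, and suppose that
\begin{equation}\label{popov}
\int_0^\infty K(t)\cos(\omega t)\,dt\le1-\delta\qquad\text{for all }\omega\in\R.
\end{equation}
Then every $C^1$ solution of $\lambda x'+x=K*x+F$ on $[0,\infty)$ satisfies
\[
|x(t)|\le c\,(1+|x(0)|)\,e^{-\epsilon t^{1/s}},
\]
where $c,\epsilon>0$ depend only on $\lambda,\delta,A,\eta$ and $s$.
\end{lem}

\begin{proof}
Let $w(t)=\exp(\epsilon(1+t)^{1/s})$. By dominated convergence we can fix $\epsilon\in(0,\eta/2)$ so small that
\begin{equation}\label{small}
\lambda\epsilon+\int_0^\infty(w(t)-1)Ae^{-\eta t^{1/s}}\,dt\le\frac\delta2.
\end{equation}
The function $y=wx$ solves
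\begin{equation}\label{yeq}
\lambda y'+y-K*y=wF+R,\qquad R=\lambda w'x+w\,(K*x)-K*(wx).
\end{equation}
Fix $T>0$, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(0,T)$.

We have $0\le w'\le\epsilon w$. Since $t^{1/s}$ is increasing and subadditive, we also have
\[
0\le w(t)-w(\tau)\le(w(t-\tau)-1)\,w(\tau)\qquad(0\le\tau\le t).
\]
Hence $|R|\le\lambda\epsilon|y|+\big((w-1)|K|\big)*|y|$, and \eqref{small} gives $\|R\|\le\frac\delta2\|y\|$.

Let $\widetilde y(\omega)=\int_0^Ty(t)e^{-i\omega t}\,dt$ and $\widetilde K(\omega)=\int_0^\infty K(t)e^{-i\omega t}\,dt$. On $(0,T)$, the function $K*y$ agrees with the convolution on $\R$ of $K\mathbf{1}_{(0,\infty)}$ and $y\mathbf{1}_{(0,T)}$. So Plancherel's theorem and \eqref{popov} give
\[
\Re\langle K*y,y\rangle=\frac1{2\pi}\int_\R\Re\widetilde K(\omega)\,|\widetilde y(\omega)|^2\,d\omega\le(1-\delta)\|y\|^2.
\]

Now pair \eqref{yeq} with $y$ and take real parts:
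\[
\frac\lambda2\left(|y(T)|^2-|y(0)|^2\right)+\delta\|y\|^2
\le\|wF\|\,\|y\|+\frac\delta2\|y\|^2
\le\frac{\|wF\|^2}{2\delta}+\delta\|y\|^2.
\]
Therefore
\[
w(T)^2|x(T)|^2\le e^{2\epsilon}|x(0)|^2+\frac{A^2}{\lambda\delta}\int_0^\infty w(t)^2e^{-2\eta t^{1/s}}\,dt.
\]
The right side is finite and does not depend on $T$.
\end{proof}

\section{Linearized rVP on the Torus}\label{torus}

\subsection{Evolution of the Spatial Fourier Modes}

Rescale time by setting $x(t)=\widehat\rho_{t/(2\pi|\xi|)}(\xi)$. Duhamel's formula for \eqref{mode}, integrated in $p$, reads
\begin{equation}\label{volterra}
x=a+\frac{\sigma}{|\xi|^2}\,b*x,
\end{equation}
where
\begin{align*}
a(t)&=\int\widehat h_0(p,\xi)\,e^{-it\hat\xi\cdot v(p)}\,d^3p,\\
b(t)&=\frac i\pi\int(\hat\xi\cdot\nabla_pf_0)(p)\,e^{-it\hat\xi\cdot v(p)}\,d^3p.
\end{align*}

\begin{proof}[Proof of Theorem \ref{noexp}]
We follow the idea of \cite{Y15}. By \eqref{vel}, $a$ and $b$ are Schwartz functions whose Fourier transforms vanish outside $[-1,1]$. Writing $\star$ for convolution on $\R$, we can put \eqref{volterra} in the form
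\[
x-\sigma|\xi|^{-2}(b\mathbf{1}_{(0,\infty)})\star x=a-\sigma|\xi|^{-2}\,b\star(x\mathbf{1}_{(-\infty,0)}).
\]
The transform of the right side vanishes outside $[-1,1]$, and that of $b\mathbf{1}_{(0,\infty)}$ tends to zero at infinity. So the transform of $x$ has compact support. Exponential decay of $x$ makes it real analytic, and hence zero.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

From now on Assumption \ref{asp} is in force. By Lemma \ref{free}, there are $A,\eta>0$ depending only on $C$ and $s$ such that
\begin{equation}\label{ab}
|a(t)|+|a'(t)|+|b(t)|+|b'(t)|\le Ae^{-\eta|t|^{1/s}}.
\end{equation}
Since $b(0)=0$, applying $1+\lambda\partial_t$ to \eqref{volterra} gives
\begin{equation}\label{ide}
\lambda x'+x=K*x+F,\qquad K=\frac{\sigma}{|\xi|^2}(b+\lambda b'),\qquad F=a+\lambda a'.
\end{equation}
It remains to find $\lambda>0$ for which $K$ satisfies \eqref{popov}.

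\subsubsection{The Kernel and the Critical Wavenumbers}

Define
\[
m(u)=2\int_{\{r>0\,:\,v(r)>|u|\}}(1+r^2)(-f_0'(r))\,dr,\qquad u\in\R.
\]
This function is continuous and even, and it vanishes for $|u|\ge1$. Because $f_0$ is strictly decreasing, $m$ is non-increasing in $|u|$ and positive on $(-1,1)$.

Use the coordinates $r=|p|$ and $u=\hat\xi\cdot v(p)$, so that $|u|\le v(r)$. After integration over the azimuth, $(\hat\xi\cdot\nabla_pf_0)\,d^3p$ becomes $2\pi(1+r^2)f_0'(r)\,u\,du\,dr$. Hence
\begin{equation}\label{b}
b(t)=-i\int_\R u\,m(u)e^{-itu}\,du=-\int_\R u\,m(u)\sin(tu)\,du.
\end{equation}
In particular, $b$ is real and does not depend on $\xi$. By Fubini's theorem,
\begin{align}
\int_{-1}^1m(u)\,du&=4\int_0^\infty v(r)(1+r^2)(-f_0'(r))\,dr=\kappa_-^2,\label{mminus}\\
\int_{-1}^1\frac{u^2m(u)}{1-u^2}\,du&=4\int_0^\infty[\artanh v(r)-v(r)](1+r^2)(-f_0'(r))\,dr=\kappa_+^2.\label{mplus}
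\end{align}
The last equality in each line is an integration by parts: the factor multiplying $-f_0'$ vanishes at $r=0$, and its derivative is the factor multiplying $f_0$ in \eqref{kminus} or \eqref{kplus}, respectively.

\subsubsection{The Cosine Transforms}

By \eqref{b}, $b'(t)=-\int u^2m(u)e^{-itu}\,du$. This function is even and integrable, so Fourier inversion gives
\begin{equation}\label{bprime}
\int_0^\infty b'(t)\cos(\omega t)\,dt=-\pi\omega^2m(\omega).
\end{equation}

Next let $P(\omega)=\int_0^\infty b(t)\cos(\omega t)\,dt$, which is even and continuous. Since $u\,m(u)$ is odd, $b(t)\cos(\omega t)=\int u\,m(u)\sin((\omega-u)t)\,du$. For $\omega\ge0$ and $\gamma>0$, the substitution $z=\omega-u$ therefore gives
\begin{align*}
\int_0^\infty e^{-\gamma t}&b(t)\cos(\omega t)\,dt
=\int_\R(\omega-z)\,m(\omega-z)\frac{z\,dz}{z^2+\gamma^2}\\
&=\int_0^\infty[m(\omega-z)-m(\omega+z)]\frac{\omega z\,dz}{z^2+\gamma^2}
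-\int_\R m(\omega-z)\frac{z^2\,dz}{z^2+\gamma^2}.
\end{align*}
Both integrands in the last line are non-negative, the first because $|\omega-z|\le\omega+z$. Let $\gamma\downarrow0$. By monotone convergence and \eqref{mminus},
\[
P(\omega)=\int_0^\infty[m(\omega-z)-m(\omega+z)]\,\frac{\omega}{z}\,dz-\kappa_-^2\qquad(\omega\ge0).
\]
It follows that
\begin{equation}\label{lower}
P(\omega)\ge P(0)=-\kappa_-^2\qquad\text{for all }\omega\in\R.
\end{equation}
For $\omega\ge1$ the term $m(\omega+z)$ vanishes. Using the evenness of $m$ and then \eqref{mplus}, we find
\begin{equation}\label{upper}
P(\pm\omega)=\int_{-1}^1\left(\frac{\omega}{\omega-u}-1\right)m(u)\,du
=\int_{-1}^1\frac{u^2m(u)}{\omega^2-u^2}\,du\le\kappa_+^2\qquad(\omega\ge1).
\end{equation}

\subsubsection{Decay Rates for Supercritical Modes}

Let $\theta=(\kappa_\sigma^2+\kappa^2)/2$, so that $\kappa_\sigma^2<\theta<\kappa^2$. We choose $\lambda>0$, depending only on $\sigma$, $f_0$ and $\kappa$, such that
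\begin{equation}\label{choice}
\sigma\left[P(\omega)-\lambda\pi\omega^2m(\omega)\right]\le\theta\qquad\text{for all }\omega\in\R.
\end{equation}

\textbf{Case 1: $\sigma=+1$.} The set $S=\{\omega:P(\omega)\ge\theta\}$ is closed. By \eqref{upper} and $P(0)<0$, it lies in $\{0<|\omega|<1\}$. Thus $S$ is compact and $\omega^2m(\omega)>0$ on $S$. Take $\lambda>0$ so large that $\lambda\pi\omega^2m(\omega)\ge P(\omega)$ on $S$. Then \eqref{choice} holds on $S$, and it holds off $S$ because $m\ge0$.

\textbf{Case 2: $\sigma=-1$.} By \eqref{lower}, the left side of \eqref{choice} is at most $\kappa_-^2+\lambda\pi m(0)$. Take $\lambda=(\theta-\kappa_-^2)/(\pi m(0))$.

\medskip
In both cases, \eqref{bprime} and \eqref{choice} show that the real kernel $K$ in \eqref{ide} satisfies
\[
\int_0^\infty K(t)\cos(\omega t)\,dt\le\frac{\theta}{|\xi|^2}\le\frac{\theta}{\kappa^2}<1.
\]
By \eqref{ab}, $|K|$ and $|F|$ are at most $(1+\lambda)(1+\kappa^{-2})Ae^{-\eta t^{1/s}}$, and $|x(0)|=|a(0)|\le A$. So Lemma \ref{energy} applies with $\delta=1-\theta/\kappa^2$, and all its parameters depend only on $\sigma,f_0,\kappa,C$ and $s$. Since $\widehat\rho_t(\xi)=x(2\pi|\xi|t)$, we obtain \eqref{decay}. \qed

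\section{Linearized rVP in $\R^3$}\label{space}

\begin{proof}[Proof of Theorem \ref{mainR3}]
Section \ref{torus} used only equation \eqref{mode} for a fixed $\xi\ne0$, and never the condition $L\xi\in\mathbb{Z}^3$. Both proofs therefore apply without change.
\end{proof}

\end{document}
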